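\documentclass[10pt]{amsart}
\usepackage{amssymb, hyperref}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{note}[theorem]{Note}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\bu}{\bullet}
\newcommand{\F}{\mathbf{F}}
\newcommand{\CH}{\mathbf{Ch}}
\newcommand{\IVB}{\mathbf{IVB}}
\newcommand{\OM}{\mathbf{\Omega}}
\newcommand{\PERF}{\mathbf{Perf}}
\newcommand{\Res}{\mathbf{Res}}
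\newcommand{\Coh}{\mathbf{Coh}}
\newcommand{\CohSh}{\mathbf{CohSh}}
\newcommand{\EZ}{\widehat{\Delta}}
\newcommand{\Ohol}{\Omega_{hol}}
\newcommand{\sSet}{s\mathcal{S}et}
\newcommand{\CechSh}[1]{{#1}^{\check{\dagger}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator*{\colim}{colim}

\title{The Chern Character for Infinity Vector Bundles as a Supertrace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A coherent sheaf on a complex manifold can always be resolved by a twisting cochain, and O'Brian, Toledo, and Tong expressed its Chern character in terms of such a resolution. Glass, Miller, Tradler, and Zeinalian proved that this expression comes from a map of simplicial presheaves. We give a short proof of their theorem, for the same map. A twisting cochain on a simplex is encoded as a square-zero matrix over an exterior algebra. When the vertices of the simplex are listed twice, the matrix acquires an off-diagonal block, and the trace map of O'Brian, Toledo, and Tong is the ordinary supertrace against this block. The cocycle condition then holds because the supertrace of a commutator is zero.
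\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Atiyah \cite{At} showed that the Chern classes of a holomorphic vector bundle in Hodge cohomology can be computed without a metric. One chooses local holomorphic connections, differentiates the transition functions, multiplies the resulting $1$-forms along a simplex of the cover, and takes a trace. The product maps the bundle at the last vertex to the bundle at the first, so one more transition function is needed to close the loop before the trace makes sense.

For a coherent sheaf, Toledo and Tong \cite{TT} replaced the transition functions by a twisting cochain: local resolutions, chain maps between them, and an infinite sequence of homotopies. There are now many ways to close the loop. O'Brian, Toledo, and Tong \cite[Proposition 3.2]{OTT} found a signed sum of these which is a chain map, and used it to define the Chern character. Glass, Miller, Tradler, and Zeinalian \cite{GMTZ}, extending their work on vector bundles \cite{GMTZ0}, showed that this formula defines a map of simplicial presheaves $\CH:\IVB\to\OM$, from which the classical invariant is recovered by sheafifying and passing to connected components.

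The difficulty lies in the chain map property of the trace. The proof in \cite[Proposition 3.8]{GMTZ}, which follows \cite{OTT}, expands the two sides into five multiple sums and matches their terms and signs with those of the Maurer-Cartan equation. The purpose of this paper is to remove that calculation. We attach an odd variable $\theta_i$ to each vertex of a simplex and turn a twisting cochain into a triangular matrix $Q$ with $Q^2=0$. Applied to the list $0,\dots,n,0,\dots,n$, the same construction gives
\[
\begin{pmatrix} Q&B\\ 0&Q+\Theta\end{pmatrix}^2=0,\qquad \Theta=\theta_0+\dots+\theta_n,
\]
so that $[Q,B]=\Theta B$. Multiplication by $\Theta$ is the \v{C}ech differential, and the Chern character turns out to be $\str(Be^{u\nabla Q})$. Since $Q$ commutes with $\nabla Q$, the cocycle condition reads
\[
\Theta\,\str\big(Be^{u\nabla Q}\big)=\str\big[Q,Be^{u\nabla Q}\big]=0.
\]

Several of the ingredients are classical. The last step is modeled on Quillen's argument for superconnections \cite{Q}. Triangular Maurer-Cartan matrices are familiar from the twisted complexes of Bondal and Kapranov \cite{BK}, the cochains of a simplex are commonly identified with elements of an exterior algebra, and unrolling a cyclic order into a periodic linear one is a standard device for Connes' cyclic category \cite{Co}. Among related constructions, Bressler, Gorokhovsky, Nest, and Tsygan \cite{BGNT} obtain a Chern character for twisted complexes from the cyclic homology of matrix algebras, and Huang \cite{Hu} builds a chain map from a thickened nerve, similar to the one below, to Hochschild chains by adding successive correction terms. The relation between twisting cochains and the dg-nerve is developed further by Hosgood and Zeinalian \cite{HZ}. Our contribution is the block $B$, with its commutation relation and its identification with the trace of \cite{OTT}. We do not know of an earlier appearance of it.

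In section \ref{SEC:def} we recall the definitions of $\IVB$, $\OM$, and $\CH$. In section \ref{SEC:main} we construct $Q$ and $B$ and prove the main theorem, which is \cite[Theorem 3.13]{GMTZ}.

\begin{customthm}{\ref{THM:main}}
Formula \eqref{EQ:Ch} defines a map of simplicial presheaves $\CH:\IVB\to\OM$ on the category of complex manifolds.
\end{customthm}

In section \ref{SEC:coh} we deduce the comparison with \cite{OTT}, which is \cite[Theorem 4.18]{GMTZ}. Here $\CohSh\subset\IVB$ is the part made of resolutions of sheaves, and $\CechSh{\F}$ is the \v{C}ech sheafification of $\F$. The argument in that section is the obstruction theory of \cite{TT,OTT}, arranged as one lifting lemma.

\begin{customthm}{\ref{THM:OTT}}
For every complex manifold $X$, the composite
\[
\left\{\substack{\text{coherent sheaves on }X\\ \text{up to isomorphism}}\right\}\cong\pi_0\CechSh{\CohSh}(X)\xrightarrow{\pi_0\CechSh{\CH}}\pi_0\CechSh{\OM}(X)\cong\bigoplus_{p+q\text{ even}}H^p(X,\Omega^q)
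\]
is the Chern character of O'Brian, Toledo, and Tong. On the vertex defined by a normalized twisting cochain, the two agree as \v{C}ech cocycles.
\end{customthm}

The same lemma shows that $\CohSh$ classifies coherent sheaves (corollary \ref{COR:stack}). We do not revisit the further results of \cite[Section 5]{GMTZ} on when a \v{C}ech sheafification is a hypersheaf. Our proofs take only definitions from \cite{GMTZ} and \cite{OTT}.

\begin{notation}
We write $[n]=\{0,\dots,n\}$. A \emph{word} in a set $I$ is a sequence $w=w_0\dots w_p$ of elements of $I$, with $p\geq0$. It is \emph{degenerate} if $w_r=w_{r+1}$ for some $r$, and a word in $[n]$ is \emph{increasing} if $w_0<\dots<w_p$. The words in $I$ form a simplicial set $W(I)$, whose faces delete a letter and whose degeneracies repeat one. We put $\EZ^n=W([n])$.

Tensor products and commutators of graded objects obey the Koszul sign rule. The supertrace of an endomorphism of a graded bundle $E$ is $\str=\sum_q(-1)^q\operatorname{tr}_{E^q}$ in degree zero, and is zero in other degrees. Extended linearly over a graded commutative algebra of coefficients, it vanishes on commutators. Manifolds are Hausdorff, paracompact, and of finite dimension. As in \cite{GMTZ}, pullback of bundles is taken to be strictly functorial.
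\end{notation}

\section{The Presheaves $\IVB$ and $\OM$ and the Formula for $\CH$}\label{SEC:def}

This section contains only definitions, with the signs of \cite[Sections 2 and 3]{GMTZ}. Let $U$ be a complex manifold, and let $(E_i)_{i\in I}$ be bounded graded holomorphic vector bundles on $U$, each with a holomorphic connection preserving the grading. The induced connections on the bundles $\Hom(E_j,E_i)$ are all denoted by $\nabla$. They satisfy the graded Leibniz rule for composition, and $\nabla(\id)=0$.

\begin{definition}
A \emph{cochain} $f$ on $I$ assigns to each word $w=w_0\dots w_p$ an element $f_w\in\Ohol^\bu(U,\Hom^\bu(E_{w_p},E_{w_0}))$. We write $|f_w|$ for the sum of its form degree and its $\Hom$-degree, and call $p+|f_w|$ the total degree. Set
\begin{align*}
(f\cdot h)_w&=\sum_{r=0}^p(-1)^{|f_{w_0\dots w_r}|(p-r)}f_{w_0\dots w_r}\,h_{w_r\dots w_p},\\
(\hat\delta f)_w&=\sum_{r=1}^{p-1}(-1)^rf_{w_0\dots\widehat{w_r}\dots w_p},
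\qquad\qquad(\nabla f)_w=(-1)^p\,\nabla(f_w).
\end{align*}
A \emph{twisting cochain} is a cochain $a$ of form degree $0$ and total degree $1$ with
\begin{equation}\label{EQ:MC}
\hat\delta a+a\cdot a=0.
\end{equation}
In particular $d_i:=a_i$ is a differential on $E_i$. We call $a$ \emph{normalized} if $a_{ii}=\id$ and $a_w=0$ for every other degenerate word.
\end{definition}

In \cite{GMTZ} the cochain $a$ is written $d+g$, where $g$ collects the words with at least two letters, and \eqref{EQ:MC} is written $\hat\delta g+Dg+g\cdot g=0$ with $D=[d,-]$.

\begin{definition}
Consider the dg-category of bounded complexes of holomorphic vector bundles with connection on $U$; neither differentials nor morphisms need respect the connections. A $p$-simplex of its \emph{dg-nerve} consists of objects $E_0,\dots,E_p$ and maps $a_w$, for the increasing words $w$ in $[p]$, which satisfy $a_i=d_i$ and \eqref{EQ:MC} on these words. A monotone map $\phi$ acts by $(\phi^*a)_w=a_{\phi(w)}$, where values on degenerate words are given by the normalization rule. Let $\PERF(U)$ be the maximal Kan subcomplex, which consists of the simplices whose edges are homotopy equivalences, and put
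\[
\IVB(U)_n=\sSet(\EZ^n,\PERF(U)).
\]
\end{definition}

\begin{note}\label{NOTE:IVB}
An $n$-simplex of $\IVB(U)$ is the same as a list $E_0,\dots,E_n$ with a normalized twisting cochain $a$ on $[n]$, and again $(\phi^*a)_w=a_{\phi(w)}$. Indeed, given a simplicial map, let $a_w$ be the top component of the image of $w$. Compatibility with faces says that the other components of this image are the values of $a$ on the subwords of $w$, and compatibility with degeneracies says that $a$ is normalized. The condition on edges is automatic, since \eqref{EQ:MC} on the word $iji$ makes $a_{ij}a_{ji}$ homotopic to the identity.
\end{note}

\begin{definition}
Let $u$ have degree $-2$. The simplicial set $\OM(U)$ is the Dold-Kan image of the non-positive part of $\Ohol^\bu(U)[u]$, with zero differential. Thus an $n$-simplex $c$ labels each increasing word $w_0\dots w_p$ in $[n]$ by an element $c_w\in\Ohol^\bu(U)[u]$ of degree $-p$, subject to the cocycle condition
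\begin{equation}\label{EQ:cocycle}
(\delta c)_{w_0\dots w_{p+1}}:=\sum_{r=0}^{p+1}(-1)^rc_{w_0\dots\widehat{w_r}\dots w_{p+1}}=0\qquad(p\geq0).
\end{equation}
A monotone map acts by $(\phi^*c)_w=c_{\phi(w)}$, where degenerate words have label $0$. Both $\IVB$ and $\OM$ are presheaves under pullback.
\end{definition}

\begin{definition}
Let $a$ be a normalized twisting cochain. The \emph{trace} of a cochain $f$ is given on a word $w=w_0\dots w_p$ by
\begin{equation}\label{EQ:Tr}
\Tr_a(f)_w=\sum_{0\leq k\leq\ell\leq p}(-1)^{(k+1)p+\ell-k}\str\big(a_{w_\ell\dots w_pw_0\dots w_k}\,f_{w_k\dots w_\ell}\big).
\end{equation}
The \emph{Atiyah cochain} is $A=\nabla a$, and the \emph{Chern character} is
\begin{equation}\label{EQ:Ch}
\CH(a)_{w_0\dots w_p}=\Tr_a(A^p)_{w_0\dots w_p}\,\frac{u^p}{p!}.
\end{equation}
Here $A^0$ is the identity on one-letter words and zero elsewhere. Hence $\CH(a)_i=\str(a_{ii})$ is the Euler characteristic of $E_i$, in agreement with \cite[Definition 3.12]{GMTZ}.
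\end{definition}

\section{The Map $\CH:\IVB\to\OM$ as a Supertrace}\label{SEC:main}

Fix an $n$-simplex $a$ of $\IVB(U)$. Let $\Lambda$ be the exterior algebra on generators $\theta_0,\dots,\theta_n$ of degree $1$, and put $\Theta=\theta_0+\dots+\theta_n$ and $\theta_w=\theta_{w_0}\cdots\theta_{w_p}$. For any forms $c_w$ indexed by the increasing words in $[n]$,
\begin{equation}\label{EQ:Theta}
\Theta\sum_w\theta_w\,c_w=\sum_w\theta_w\,(\delta c)_w,
\end{equation}
where $\delta c$ is zero on one-letter words. We now give a similar description of $\hat\delta$. From here on, the subscripts of $\theta$, of $E$, and of cochains are read modulo $n+1$.

\begin{definition}
Let $N\geq0$. We regard elements of the graded algebra
\[
\Lambda\otimes\Ohol^\bu\big(U,\End^\bu(E_0\oplus\dots\oplus E_N)\big)
\]
as block matrices, and extend $\nabla$ to a derivation of this algebra with $\nabla\theta_i=0$. For a cochain $f$ on $[n]$, define an upper triangular matrix $M(f)$ and a diagonal matrix $T$ by
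\[
M(f)_{ij}=\sum_{i=i_0<\dots<i_p=j}\theta_{i_1}\cdots\theta_{i_p}\,f_{i_0\dots i_p},\qquad T_{ii}=\theta_0+\dots+\theta_i.
\]
The first index $i_0$ carries no $\theta$. Thus $M(f)_{ii}=f_i$, and the degree of $M(f)$ is the total degree of $f$. Clearly $T^2=0$ and $\nabla T=0$.
\end{definition}

\begin{lemma}\label{LEM:M}
For all cochains $f$ and $h$,
\[
M(f\cdot h)=M(f)M(h),\qquad M(\nabla f)=\nabla M(f),\qquad M(\hat\delta f)=[T,M(f)].
\]
\end{lemma}
\begin{proof}
The sign in $f\cdot h$ is the one produced by moving $\theta_{i_{r+1}}\cdots\theta_{i_p}$ past $f_{i_0\dots i_r}$, and the sign in $\nabla f$ is produced by moving $\nabla$ past $\theta_{i_1}\cdots\theta_{i_p}$. This gives the first two identities. For the third, when $i\leq j$ we have
\[
[T,M(f)]_{ij}=-(\theta_{i+1}+\dots+\theta_j)\,M(f)_{ij}.
\]
For $i<m\leq j$, the product $-\theta_m\theta_{i_1}\cdots\theta_{i_p}$ vanishes if $m$ occurs in $i_0<\dots<i_p$. Otherwise $m$ can be inserted in this sequence at an interior position $r$, and the product is $(-1)^r$ times the monomial of the longer sequence. These are exactly the terms of $M(\hat\delta f)_{ij}$.
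\end{proof}

Put $Q_N=T+M(a)$, a matrix of degree $1$. By the lemma and \eqref{EQ:MC},
\begin{equation}\label{EQ:Q2}
Q_N^2=M(\hat\delta a+a\cdot a)=0.
\end{equation}
We use this for $N=n$ and for $N=2n+1$. Write $Q=Q_n$. Adding $n+1$ to both indices leaves an entry of $M(a)$ unchanged, and adds $\Theta$ to a diagonal entry of $T$. Therefore
\[
Q_{2n+1}=\begin{pmatrix}Q&B\\0&Q+\Theta\end{pmatrix}
\]
for a matrix $B$ of degree $1$ and of the same size as $Q$. The upper right block of \eqref{EQ:Q2} is $QB+BQ+B\Theta=0$, that is,
\begin{equation}\label{EQ:QB}
[Q,B]=\Theta B.
\end{equation}
In the rest of the section $N=n$.

\begin{lemma}\label{LEM:Tr}
For every cochain $f$ we have $\str\big(B\,M(f)\big)=\sum_w\theta_w\Tr_a(f)_w$, where $w$ runs over the increasing words in $[n]$.
\end{lemma}
\begin{proof}
The left side is $\sum_{i\leq j}\str(B_{ji}M(f)_{ij})$. A term of $B_{ji}M(f)_{ij}$ is given by an increasing sequence from $j$ to $i+n+1$ and one from $i$ to $j$. Together they travel exactly once around $\Z/(n+1)$. Such a pair is the same as an increasing word $w=w_0\dots w_p$, listing the residues visited, with two positions $k\leq\ell$ such that $w_k=i$ and $w_\ell=j$. The term is
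\[
(\theta_{w_{\ell+1}}\cdots\theta_{w_p})(\theta_{w_0}\cdots\theta_{w_k})\,a_{w_\ell\dots w_pw_0\dots w_k}\,(\theta_{w_{k+1}}\cdots\theta_{w_\ell})\,f_{w_k\dots w_\ell}.
\]
This component of $a$ has degree $\ell-k-p$. To collect $\theta_w$ on the left, move the third group of $\theta$'s past it, and then move the first group past the other two. The exponent of the resulting sign is
\[
(\ell-k)(\ell-k-p)+(p-\ell)(\ell+1)\equiv(k+1)p+\ell-k\pmod 2,
\]
as in \eqref{EQ:Tr}.
\end{proof}

\begin{theorem}\label{THM:main}
Formula \eqref{EQ:Ch} defines a map of simplicial presheaves $\CH:\IVB\to\OM$ on the category of complex manifolds.
\end{theorem}
\begin{proof}
Let $R=\nabla Q=M(A)$. Applying $\nabla$ to $Q^2=0$ gives $RQ=QR$. So by \eqref{EQ:QB}, for every $p\geq0$,
\[
\Theta\,\str(BR^p)=\str\big([Q,B]R^p\big)=\str\,[Q,BR^p]=0.
\]
Since $R^p=M(A^p)$, lemma \ref{LEM:Tr} and \eqref{EQ:Theta} turn this into $\delta\Tr_a(A^p)=0$. Thus $\CH(a)$ satisfies \eqref{EQ:cocycle} and is an $n$-simplex of $\OM(U)$.

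Formula \eqref{EQ:Ch} commutes with holomorphic pullback, since composition, $\nabla$, and $\str$ do. It makes sense for all words, and $\CH(\phi^*a)_w=\CH(a)_{\phi(w)}$ by substitution of indices. It remains to see that it vanishes on a word $w_0\dots w_p$ with $w_r=w_{r+1}$. In each term of $\Tr_a(A^p)_w$, the step $w_rw_{r+1}$ occurs in the subscript of one of the factors. If this factor is a component of $A$, it is $\nabla(\id)$ or $\nabla(0)$ up to sign, and vanishes. If it is the component of $a$, its subscript also contains the step $w_pw_0$. That subscript is then a degenerate word with at least three letters, so the factor vanishes again.
\end{proof}

\begin{example}
For $n=1$ the two matrices are
\[
Q=\begin{pmatrix}\theta_0+d_0&\theta_1a_{01}\\0&\theta_0+\theta_1+d_1\end{pmatrix},\qquad
B=\begin{pmatrix}\theta_0+\theta_1\theta_0a_{010}&\theta_1a_{01}\\ \theta_0a_{10}&\theta_1+\theta_0\theta_1a_{101}\end{pmatrix}.
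\]
Hence $\str B=\theta_0\,\chi(E_0)+\theta_1\,\chi(E_1)$ and
\[
\str(BR)=\theta_0\theta_1\str\big(a_{101}A_1-a_{010}A_0+a_{10}A_{01}\big).
\]
These are the vertex and edge labels displayed in \cite[Definition 3.12]{GMTZ}.
\end{example}

\begin{remark}
For any cochain $f$, the equation $\str\,[Q,B\,M(f)]=0$ reads
\[
\Theta\str\big(B\,M(f)\big)=\str\big(B\,M(\hat\delta f+[a,f])\big).
\]
This is the chain map property $\delta\Tr_a(f)=\Tr_a(\hat\delta f+[a,f])$ of \cite[Proposition 3.2]{OTT} on increasing words. It follows for an arbitrary word $w:[p]\to I$ by pulling $a$ and $f$ back along $w$.
\end{remark}

\section{The Chern Character of a Coherent Sheaf}\label{SEC:coh}

Fix a complex manifold $X$. For an open cover $\mc U=(U_i)_{i\in I}$ and a word $w$ in $I$, put $U_w=U_{w_0}\cap\dots\cap U_{w_p}$.

\begin{definition}
The \emph{\v{C}ech sheafification} of a simplicial presheaf $\F$ is
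\[
\CechSh{\F}(X)=\colim_{\mc U}\Tot\F(\check{N}\mc U),
\]
where $\F(\check{N}\mc U)$ is the cosimplicial simplicial set $[p]\mapsto\prod_{w\in W(I)_p}\F(U_w)$, and the colimit is taken over open covers and refinements.
\end{definition}

\begin{note}\label{NOTE:Tot}
Let $K$ be a simplicial set over $W(I)$, and write $U_\sigma=U_w$ when $\sigma$ lies over $w$. Let $\F[K]$ be the set of families $x_\sigma\in\F(U_\sigma)_{\dim\sigma}$, for $\sigma\in K$, such that $\phi^*x_\sigma=x_{\phi^*\sigma}|_{U_\sigma}$ for all monotone $\phi$. Then
\[
\Tot\F(\check{N}\mc U)_k=\F[W(I)\times\Delta^k].
\]
Indeed, a $k$-simplex on the left is a compatible collection of maps $\Delta^p\times\Delta^k\to\F(U_w)$ for $w\in W(I)_p$. It corresponds to the family $x$ for which the map indexed by $w$ sends $(\phi,\tau)$ to $x_{(\phi^*w,\tau)}|_{U_w}$.

As in note \ref{NOTE:IVB}, an element of $\PERF[W(I)]$ is a normalized twisting cochain $a$ \emph{on the cover}: the complex $E_i$ and its connection are defined on $U_i$, and $a_w$ is defined on $U_w$. It determines a vertex $x^a\in\IVB[W(I)]$, where $x^a_w$ is the twisting cochain $j_0\dots j_q\mapsto a_{w_{j_0}\dots w_{j_q}}|_{U_w}$ on $[p]$. The Chern character of \cite{OTT}, in the conventions of \cite[Note 4.17]{GMTZ}, is represented by the \v{C}ech $p$-cochains
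\begin{equation}\label{EQ:OTT}
\ch_p(a)=\frac1{p!}\Tr_a\big((\nabla a)^p\big),\qquad p\geq0.
\end{equation}
\end{note}

We use the following classical facts \cite{GR,GH}. Coherent sheaves on a Stein manifold have no higher cohomology (Cartan's theorem B). Finite intersections of Stein open sets are Stein, and every cover has a Stein refinement. Every coherent sheaf on a manifold locally has a finite free resolution (the syzygy theorem).

\subsection{Lifting from sheaves to resolutions}

\begin{definition}
For $V\subset X$ open, let $\Res(V)\subset\PERF(V)$ and $\CohSh(V)\subset\IVB(V)$ consist of the simplices whose complexes have cohomology sheaves only in degree zero. (One may also require the complexes to lie in non-positive degrees; nothing below changes.) Let $\Coh(V)$ be the nerve of the groupoid of coherent sheaves on $V$. We write its $p$-simplices as sheaves $\mc F_0,\dots,\mc F_p$ with isomorphisms $\varphi_{ij}:\mc F_j\to\mc F_i$ such that $\varphi_{ij}\varphi_{jk}=\varphi_{ik}$ for all $i,j,k$. Taking the cohomology sheaf in degree zero gives maps
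\[
\mc H:\Res\to\Coh,\qquad\mc H:\CohSh\to\Coh.
\]
\end{definition}

We regard these as presheaves on the open subsets of $X$. Some such restriction is necessary, since arbitrary pullbacks do not preserve resolutions: consider $\mc O\xrightarrow{z}\mc O$ on $\C$ and the inclusion of the origin.

\begin{lemma}\label{LEM:lift}
If $V$ is Stein, both $\Res(V)\to\Coh(V)$ and $\CohSh(V)\to\Coh(V)$ have the right lifting property with respect to $\partial\Delta^p\subset\Delta^p$ for all $p\geq1$.
\end{lemma}
\begin{proof}
By theorem B, vector bundles are projective objects in the category of coherent sheaves on $V$. For vertices $E,E'$ of $\Res(V)$, the complex $\Hom^\bu(E,E')$ of global bundle maps therefore computes Ext in that category. It has no cohomology in negative degrees, and its cohomology in degree zero is $\Hom(\mc HE,\mc HE')$. This settles the case $p=1$ for $\Res$.

For $p\geq2$, we are given $a_w$ for all increasing words except $0\dots p$. Provisionally set $a_{0\dots p}=0$, and let $\rho=(\hat\delta a+a\cdot a)_{0\dots p}$, a map of degree $2-p$. We need a map $b$ with $(-1)^pd_0b+bd_p=-\rho$ to use as $a_{0\dots p}$, so we must show that $\rho$ is exact. If $p=2$, then $\rho=a_{01}a_{12}-a_{02}$ is a chain map inducing $\varphi_{01}\varphi_{12}-\varphi_{02}=0$, and is exact. If $p\geq3$, it suffices to show that $\rho$ is closed. Form $Q=T+M(a)$ with $N=n=p$, which involves only increasing words. By lemma \ref{LEM:M}, all entries of $Q^2$ vanish except the corner entry $\theta_1\cdots\theta_p\,\rho$. The corner entry of $[Q,Q^2]=0$ then gives $(-1)^pd_0\rho=\rho d_p$, as required. The filler lies over the given simplex of $\Coh(V)$, since such a simplex is determined by its edges.

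Finally, $\CohSh(V)_p=\sSet(\EZ^p,\Res(V))$ and $\Coh(V)_p=\sSet(\EZ^p,\Coh(V))$. A lifting problem for $\CohSh$ is thus a lifting problem for $\Res$ with respect to the inclusion into $\EZ^p$ of the words which omit some letter. For $p\geq1$ these include all vertices, so the inclusion is obtained by attaching cells of positive dimension, and the first part applies.
\end{proof}

\begin{proposition}\label{PROP:coh}
The map $\mc H$ induces a bijection from $\pi_0\CechSh{\CohSh}(X)$ to the set of isomorphism classes of coherent sheaves on $X$. Every component contains a vertex of the form $x^a$.
\end{proposition}
\begin{proof}
The image of a vertex under $\mc H$ is a gluing datum for a coherent sheaf on $X$. Edges and refinements induce isomorphisms of the glued sheaves, so the map is well defined.

Let $\mc U$ be a Stein cover, let $K$ be a simplicial set over $W(I)$, and let $K'\subset K$ contain all vertices. For $\F=\Res$ or $\CohSh$ and $y\in\Coh[K]$, any lift of $y|_{K'}$ to $\F[K']$ extends to a lift of $y$ to $\F[K]$. To see this, proceed by induction on dimension. At a nondegenerate simplex $\sigma\notin K'$, restrict the values on its faces to $U_\sigma$ and apply lemma \ref{LEM:lift}. The values on degenerate simplices are forced, as degeneracies do not change $U_\sigma$.

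Given a coherent sheaf $\mc F$, choose a Stein cover with finite free resolutions $E_i$ of $\mc F|_{U_i}$, and give them the trivial connections. The isomorphisms $\mc HE_i\cong\mc F|_{U_i}$ define $y\in\Coh[W(I)]$, and the $E_i$ lift $y$ on the vertices. An extension is a twisting cochain $a\in\Res[W(I)]$, and $x^a$ maps to the class of $\mc F$.

Suppose that two vertices $x,x'$ have isomorphic glued sheaves, and represent them on a common Stein cover. The isomorphism defines $y\in\Coh[W(I)\times\Delta^1]$, and $x,x'$ lift $y$ on $W(I)\times\partial\Delta^1$. An extension is an edge joining $x$ and $x'$.
\end{proof}

\subsection{The map on connected components}

\begin{proposition}\label{PROP:Hodge}
There is an isomorphism $\pi_0\CechSh{\OM}(X)\cong\bigoplus_{p+q\text{ even}}H^p(X,\Omega^q)$, which sends a vertex $x$ to the \v{C}ech class formed by the top labels of the simplices $x_w$.
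\end{proposition}
\begin{proof}
Taking top labels identifies $\OM[K]$ with the families $c_\sigma\in\Ohol^\bu(U_\sigma)[u]$ of degree $-\dim\sigma$ which vanish on degenerate simplices and satisfy $\delta c=0$. A vertex of $\Tot\OM(\check N\mc U)$ is thus a sequence of normalized \v{C}ech $p$-cocycles, one for each $p\geq0$, with values in $\bigoplus_{q\equiv p\ (2)}\Omega^q\,u^{(p+q)/2}$.

The two ends of a cocycle on $W(I)\times\Delta^1$ are cohomologous by the prism operator. Conversely, if $c'-c=\delta b$ with $b$ normalized, extend $b$ by zero from $W(I)\times\{1\}$ to a cochain $\tilde b$ on $W(I)\times\Delta^1$. Then $\mathrm{pr}^*c+\delta\tilde b$ is an edge from $c$ to $c'$. Since normalized cochains compute \v{C}ech cohomology, the set of components is $\prod_p\bigoplus_{q\equiv p\ (2)}\check H^p(\mc U,\Omega^q)$. On Stein covers, Leray's theorem identifies these groups with $H^p(X,\Omega^q)$, compatibly with refinement. They vanish when $p$ or $q$ exceeds $\dim X$, so the product is a finite sum.
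\end{proof}

\begin{theorem}\label{THM:OTT}
For every complex manifold $X$, the composite
\[
\left\{\substack{\text{coherent sheaves on }X\\ \text{up to isomorphism}}\right\}\cong\pi_0\CechSh{\CohSh}(X)\xrightarrow{\pi_0\CechSh{\CH}}\pi_0\CechSh{\OM}(X)\cong\bigoplus_{p+q\text{ even}}H^p(X,\Omega^q)
\]
is the Chern character of O'Brian, Toledo, and Tong. On the vertex defined by a normalized twisting cochain, the two agree as \v{C}ech cocycles.
\end{theorem}
\begin{proof}
The map $\CechSh{\CH}$ exists by theorem \ref{THM:main}, and the two bijections are propositions \ref{PROP:coh} and \ref{PROP:Hodge}. The first sends a sheaf to the component of $x^a$, for any normalized twisting cochain $a$ which resolves it. For $w\in W(I)_p$, the top label of $\CH(x^a_w)$ is
\[
\Tr_a(A^p)_w\,\frac{u^p}{p!}=\ch_p(a)_w\,u^p
\]
by \eqref{EQ:Ch} and \eqref{EQ:OTT}. So $\CechSh{\CH}(x^a)$ is the cocycle $\sum_p\ch_p(a)u^p$.
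\end{proof}

We end with the classifying property of \cite[Theorem 5.11]{GMTZ}, read on the site of open subsets of $X$. It is not needed for the two theorems above.

\begin{corollary}\label{COR:stack}
In the local projective model structure, $\mc H:\CohSh\to\Coh$ is a fibrant replacement. Hence $\mathbb R\!\Hom(X,\CohSh)$ is weakly equivalent to the nerve of the groupoid of coherent sheaves on $X$.
\end{corollary}
\begin{proof}
Let $\Coh'(V)\subset\Coh(V)$ be the nerve of the full subgroupoid on the sheaves of the form $\mc HE$. For Stein $V$, the map $\CohSh(V)\to\Coh'(V)$ is surjective on vertices, so it is a trivial fibration by lemma \ref{LEM:lift}. The inclusion $\Coh'\subset\Coh$ is fully faithful, and locally essentially surjective by the syzygy theorem. Thus $\mc H$ is a weak equivalence on stalks. Coherent sheaves form a stack, and the nerve of a stack of groupoids is fibrant in the local projective model structure; see \cite{Ho} and \cite[Theorem 1.3 and Appendix A]{DHI}. Since the representable presheaf $X$ is cofibrant, the derived mapping space is $\Coh(X)$.
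\end{proof}

\end{document}
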